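\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\df}{d_{\mathrm{frac}}}
\newcommand{\dmf}{d_{\mathrm{mf}}}
\newcommand{\dm}{d_{\min}}

\begin{document}
\title{Subquadratic bounds on the minimum distance of LDPC codes and the complexity of the fractional distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear programming bounds on the distance of a given LDPC code of length $N$. The quadratic-complexity algorithms of Burshtein and Goldenberg allow an additive error $\delta N$, which for long codes exceeds the fractional distance itself. We replace it by a relative error $\epsilon$ and obtain four results. First, a randomized algorithm finds a lower bound $L$ on the minimum distance, which is at least $1-\epsilon$ times the fractional distance, with complexity $N^2/L$ up to logarithmic factors. Second, the fractional distance is approximated deterministically within a factor $1-\epsilon$ with nearly quadratic complexity. Third, the exponent $2$ in the latter result is optimal unless the Hitting Set Conjecture fails. Finally, the first algorithm is shown to be truly subquadratic on Gallager's ensembles; for $(3,4)$-regular codes its complexity is $O(N^{1.62})$.
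\end{abstract}

\section{Introduction}\label{sec:intro}

Linear programming (LP) decoding \cite{FWK} comes with a figure of merit that can be evaluated in polynomial time. This is the fractional distance $\df$, the least weight of a nonzero vertex of the fundamental polytope. It is a lower bound on the minimum distance $\dm$, and the LP decoder corrects any pattern of fewer than $\df/2$ bit flips. For an LDPC code of length $N$, it is found by solving $O(N)$ linear programs \cite{FWK}. Smaller formulations of these programs appear in \cite{YWF,MWT}. In contrast, the known methods that verify $\dm$ exactly, such as \cite{DKP}, are exponential in the distance.

Solving $O(N)$ programs is nevertheless expensive. Burshtein and Goldenberg \cite{BG} used the iterative decoder of \cite{Bur} to obtain lower bounds on $\dm$ and on $\df$ with complexity $O(N^2)$. For a fixed $\delta>0$, each of their programs is solved with additive error $\delta N$, so their bound on $\dm$ is guaranteed to be at least $\df-\delta N$. The decoder of \cite{BLDR} has a guarantee of the same type. However, $\df=o(N)$ whenever the node degrees are bounded (see Lemma~\ref{lem:basic}). For long codes, the permitted error is therefore larger than the quantity being estimated.

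General-purpose solvers achieve a small relative error at a higher cost. The interior point method of \cite{CLS} has a complexity bound that is at least quadratic for each program, hence cubic in total. The natural reduction to a matrix game calls for accuracy of order $\epsilon/N$. The randomized method of \cite{CJST} then has a bound of order $N^{3/2}$ for each program, hence $N^{5/2}$ in total.

We prove the following for plain LDPC codes, under the structural assumptions of \cite{BG}. First, we show that the minimum distance can be bounded below quadratic complexity. Our randomized algorithm outputs a number $L$ such that, with probability at least $1-1/N$,
\[
(1-\epsilon)\df\le L\le \dm ,
\]
and its complexity is $O\bigl(N^2\log^4N/(\epsilon^4L)\bigr)$. Thus a stronger bound costs less to obtain. If an additive error $\delta N$ is acceptable, the complexity is nearly linear. Second, we approximate $\df$ itself within a factor $1-\epsilon$, deterministically, with complexity $O(N^2\log^3N/\epsilon^3)$. Third, we show that the second result cannot be made truly subquadratic for all degree bounds and all $\epsilon$ unless the Hitting Set Conjecture \cite{AVW} is false. Finally, we determine the growth exponent of $\df$ on Gallager's ensembles. This gives complexity $O(N^{1.62})$ for the first algorithm on $(3,4)$-regular codes, and $O(N^{1.70})$ on $(3,6)$-regular codes.

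Both algorithms rest on a local procedure that moves tokens along the Tanner graph. The tokens form a dual witness, or hyperflow, in the sense of \cite{FMSSW,DDKW}. Their routing combines the multiplicative prices of Garg and K\"onemann \cite{GK} with the lazy cost estimates of real-time search \cite{Korf}. These estimates bound the tree costs studied by Knuth \cite{Knuth}, and they are arranged in levels as in \cite{SU}. The point specific to LDPC codes is that every move of a token creates another token, so the number of moves is controlled by the number of tokens finally absorbed. The idea of sampling fewer starting nodes when looking for larger objects comes from property testing \cite{GR}.

Section~\ref{sec:cone} recalls the fundamental cone and the distances defined on it. Section~\ref{sec:local} develops the local procedure. It is applied to the minimum distance in Section~\ref{sec:min} and to the fractional distance in Section~\ref{sec:frac}. Section~\ref{sec:hard} contains the conditional lower bound, Section~\ref{sec:gallager} treats Gallager's ensembles, and Section~\ref{sec:concl} lists what remains open.

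\section{The Fundamental Cone and the Fractional Distance}\label{sec:cone}

Let a binary LDPC code be given by a Tanner graph with variable nodes $\cI$ and check nodes $\cJ$, where $|\cI|=N\ge3$. The neighborhoods of $i\in\cI$ and $j\in\cJ$ are $\cN_i$ and $\cN_j$. As in \cite{BG}, we assume the following.
\begin{enumerate}
\item The graph has no parallel edges.
\item Every check node has degree at least $3$.
\item Every node has degree at most a constant $\Delta$.
\end{enumerate}
Complexity is the number of arithmetic operations, comparisons and memory accesses. The constants in our complexity bounds depend only on $\Delta$, and $1/N\le\epsilon\le1/2$ throughout. For a nonnegative vector $x$ we write $x(S)=\sum_{i\in S}x_i$ and $|x|=x(\cI)$.

The \emph{fundamental cone} $\cK$ consists of the vectors $x\ge0$ such that
\begin{equation}\label{eq:cone}
x_a\le x(\cN_j\setminus\{a\})\qquad\forall j\in\cJ,\ a\in\cN_j .
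\end{equation}
The \emph{fundamental polytope} $\cQ$ \cite{FWK} is cut out of $\cK$ by inequalities of the form
\begin{equation}\label{eq:far}
x(S)-x(R)\le\kappa ,
\end{equation}
which we call \emph{far} inequalities. There are two kinds. For each $i\in\cI$, we take $S=\{i\}$, $R=\emptyset$ and $\kappa=1$. For each $j\in\cJ$ and each $S\subseteq\cN_j$ of odd size at least $3$, we take $R=\cN_j\setminus S$ and $\kappa=|S|-1$. There are $O(N)$ far inequalities, and all of them have $\kappa\ge1$ and $|S|\le3\kappa/2$. Let $\cB$ be the set of points of $\cQ$ at which some far inequality is tight.

The fractional distance $\df$ is the minimum of $|x|$ over the nonzero vertices of $\cQ$. We also use the \emph{max-fractional distance}
\[
\dmf=\min_{x\in\cK\setminus\{0\}}\frac{|x|}{\max_i x_i}.
\]
For a $(d_v,d_c)$-regular graph with $d_v,d_c\ge3$, put
\begin{equation}\label{eq:beta}
B=(d_v-1)(d_c-1),\qquad \beta=\frac{\log(d_v-1)}{\log B}.
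\end{equation}
The next lemma collects standard facts. Parts (a) and (b) follow \cite{FWK,MWT}, and part (c) is the canonical completion argument of \cite{VK}.

\begin{lemma}\label{lem:basic}
(a) We have $\df=\min_{x\in\cB}|x|$, and every nonzero $x\in\cK$ has a positive multiple in $\cB$.

(b) We have $\max(1,\frac23\dmf)\le\df\le\dmf\le\min(N,\dm)$.

(c) We have $\dmf=O(N^{1-1/(2\log_2\Delta)})$. In the regular case, $\dmf=O(N^\beta)$.
\end{lemma}

\begin{proof}
(a) A nonzero point of $\cQ\setminus\cB$ can be scaled slightly up and down within $\cQ$, so it is not a vertex. Conversely, $\cB$ is a union of faces that avoid $0$, and on each of them $|x|$ is minimized at a vertex. For the second claim, take the largest multiple of $x$ that lies in $\cQ$.

(b) If \eqref{eq:far} is tight at $x$, then $x(S)\ge\kappa$. Hence $|x|\ge1$ and $\max_ix_i\ge2/3$, which gives the first inequality. A minimizer for $\dmf$, scaled into $\cB$, has entries at most $1$, which gives the second. The last one holds because $\cK$ contains the codewords and the all-one vector.

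(c) Fix $r\in\cI$ and let $\lambda+1$ be a lower bound on the check degrees, with $\lambda\ge2$. Put $x_i=\lambda^{-t}$ if $i$ is at distance $2t$ from $r$, and $x_i=0$ outside the component of $r$. Entries within one check differ by a factor of at most $\lambda$, so $x\in\cK$. Suppose that $O(D^t)$ variable nodes are at distance $2t$, where $D>\lambda$. With $\tau=\lceil\log_DN\rceil$,
\[
|x|\le O\bigl((D/\lambda)^\tau\bigr)+N\lambda^{-\tau}=O\bigl(N^{1-\log\lambda/\log D}\bigr).
\]
Take $(\lambda,D)=(2,\Delta^2)$ in general, and $(\lambda,D)=(d_c-1,B)$ in the regular case.
\end{proof}

\section{A Local Algorithm for Optimization over the Cone}\label{sec:local}

Let $S\subseteq\cI$ satisfy $1\le|S|\le\Delta$. Let $u_i\ge1$, $i\in\cI$, be weights with sum $U$. In this section we estimate
\begin{equation}\label{eq:F}
F=F(S,u)=\min\Bigl\{\frac{\sum_iu_ix_i}{x(S)}\ :\ x\in\cK,\ x(S)>0\Bigr\}.
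\end{equation}
The minimum is attained, and $F\ge1$. Denoting the all-one vector by $\mathbf 1$, we have $\dmf=\min_{r\in\cI}F(\{r\},\mathbf 1)$.

\subsection{Routing tokens}

Suppose that a token at $a$ is replaced by one token at each other neighbor of some check $j\in\cN_a$. By \eqref{eq:cone}, for any $x\in\cK$ the sum of $x$ over the tokens does not decrease. A lower bound on $F$ therefore follows if we can start many tokens at $S$ and spread them so that few end up at any one node.

To achieve this, each node $a$ charges a \emph{price} $p_a$ for absorbing a token, and the price rises with use. Tokens are guided by \emph{labels} $z_a^k$, which estimate the cost of disposing of a token at $a$. The index $k$ is the \emph{level} of the token. Levels prevent waiting tokens from piling up at a node.

\begin{algorithm}\label{alg:local}
Given $S$, $u$ and parameters $\alpha\in(0,1/2)$ and $\Lambda\ge U$, proceed as follows.
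\begin{enumerate}
\item \textbf{Initialization:} Set $h=\lfloor\log_2\Lambda\rfloor$, $\eta=\alpha/(2(h+1))$, $W=U$ and $t=0$. Set $p_a=1$ and $z_a^k=1$ for all $a\in\cI$ and $0\le k\le h$. Create an empty stack.
\item \textbf{New round:} Place a token $(a,h)$ on the stack for each $a\in S$.
\item \textbf{Move:} Let $(a,k)$ be the top token. Its \emph{options} are the price $p_a$ and, if $k\ge1$, the sums
\begin{equation}\label{eq:option}
z_b^k+\sum_{i\in\cN_j\setminus\{a,b\}}z_i^{k-1},\qquad j\in\cN_a,\ b\in\cN_j\setminus\{a\}.
\end{equation}
Choose a smallest option and set $z_a^k$ to its value. Then remove the token and act on the chosen option.
\begin{itemize}
\item If it is $p_a$ (\emph{absorption}), add $\eta p_a$ to $W$, and then multiply $p_a$ by $1+\eta/u_a$.
\item If it is \eqref{eq:option} (\emph{splitting}), place $(b,k)$ on the stack, and above it the tokens $(i,k-1)$, $i\in\cN_j\setminus\{a,b\}$.
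\end{itemize}
\item \textbf{Control:} If $W>\Lambda$, go to step 5. Otherwise, if the stack is empty, increase $t$ by one and go to step 2. Otherwise go to step 3.
\item \textbf{Output:} Return $\rho=t\ln(1+\eta)/\ln\Lambda$.
\end{enumerate}
\end{algorithm}

Note that $W=\sum_au_ap_a$ after every move, and that a move takes $O(1)$ operations. In particular, a change in one label is never propagated to other labels.

\subsection{Accuracy and complexity}

We begin with two observations. First, prices and labels never decrease, and $z_a^k\le p_a$. Indeed, initially each label is at most each of its options. A move raises one label to its smallest option, and possibly raises one price. Neither change lowers any option, so the property is preserved.

Second, the levels on the stack are nonincreasing from bottom to top. New tokens of level $k-1$ are therefore added only when no token of that level is present. Consequently, the tokens of any one level come from a single batch of at most $\Delta$ distinct nodes, except that the uppermost one may have moved. It follows that
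\begin{equation}\label{eq:stack}
\text{the stack holds at most $\Delta(h+1)$ tokens, and each pair $(a,k)$ occurs at most twice.}
\end{equation}

The cone $\cK$ is closed under coordinatewise maxima. Hence the compact set $\{x\in\cK:x\le p\}$ has a greatest element, which we denote by $\bar x$. This vector is used only in the analysis. It satisfies $\bar x\ge\mathbf 1$, and it is nondecreasing as the prices rise. Moreover,
\begin{equation}\label{eq:fix}
\bar x_a=\min\Bigl(p_a,\ \min_{j\in\cN_a}\bar x(\cN_j\setminus\{a\})\Bigr),
\end{equation}
since otherwise $\bar x_a$ could be increased.

\begin{lemma}\label{lem:labels}
At all times, $\bar x_a<2^{k+1}$ implies $z_a^k\le\bar x_a$.
\end{lemma}

\begin{proof}
The claim holds initially, and it remains true when $\bar x$ increases. Consider an update of $z_a^k$ with $\bar x_a<2^{k+1}$. If $\bar x_a=p_a$, the claim follows from $z_a^k\le p_a$.

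Otherwise, by \eqref{eq:fix}, $\bar x_a=\bar x(\cN_j\setminus\{a\})$ for some $j$. This sum has at least two terms, so $\bar x_a\ge2$ and $k\ge1$. Let $b$ index a largest term. Then $\bar x_b<2^{k+1}$, and every other term satisfies $\bar x_i\le\bar x_a/2<2^k$. By induction, $z_b^k\le\bar x_b$ and $z_i^{k-1}\le\bar x_i$. The option \eqref{eq:option} is thus at most $\bar x_a$, and so is the new label.
\end{proof}

\begin{proposition}\label{prop:local}
Algorithm~\ref{alg:local} halts, and its output satisfies
\begin{equation}\label{eq:rho}
(1-2\alpha)\,\frac{\ln(\Lambda/U)}{\ln\Lambda}\,F-\alpha\ \le\ \rho\ \le\ F .
\end{equation}
Apart from step 1, its complexity is
\begin{equation}\label{eq:cost}
O\Bigl(\frac{\log\Lambda}{\alpha}\,\min\{\Lambda-U+1,\ U\log\Lambda\}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $n_a$ be the number of absorptions at $a$ so far. As long as $W\le\Lambda$, we have $(1+\eta/u_a)^{n_a}=p_a\le\Lambda$. Since $u_a\ge1$, Bernoulli's inequality gives $(1+\eta/u_a)^{u_a}\ge1+\eta$. Hence
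\begin{equation}\label{eq:load}
n_a\le\frac{u_a\ln\Lambda}{\ln(1+\eta)}.
\end{equation}

\emph{Complexity.} Each absorption adds at least $\eta$ to $W$. Together with \eqref{eq:load}, this bounds the number of absorptions by
\[
1+\min\{(\Lambda-U)/\eta,\ U\ln\Lambda/\ln(1+\eta)\}.
\]
A splitting enlarges the stack by $|\cN_j|-2\ge1$, and an absorption shrinks it by one. By \eqref{eq:stack}, the splittings outnumber the absorptions by at most $\Delta(h+1)$. Every completed round contains an absorption. Since $h+1\le1/\eta=O(\log\Lambda/\alpha)$, we obtain \eqref{eq:cost}.

\emph{Upper bound on $\rho$.} Consider the counts $n_a$ at the end of the $t$ completed rounds. All tokens of those rounds have been absorbed, and $W\le\Lambda$. For $x\in\cK$, a splitting does not decrease the sum of $x$ over the tokens. Thus
\[
t\,x(S)\le\sum_an_ax_a\le\frac{\ln\Lambda}{\ln(1+\eta)}\sum_au_ax_a ,
\]
which proves $\rho\le F$.

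\emph{Lower bound on $\rho$.} Let $\Psi\ge0$ be the sum of the labels $z_a^k$ over the tokens on the stack. Let $I$ be the total amount added to $\Psi$ so far by step 2. A splitting leaves $\Psi$ unchanged, because the label of the removed token has just been set to \eqref{eq:option}. An absorption lowers $\Psi$ by the price paid, and these prices add up to $(W-U)/\eta$. By \eqref{eq:stack}, raising a label raises $\Psi$ by at most twice as much. Therefore
\[
\frac{W-U}{\eta}\le I+2\sum_{a,k}(z_a^k-1)\le I+2(h+1)\sum_a(p_a-1)\le I+2(h+1)(W-U).
\]
By the choice of $\eta$, this says that after every move
\begin{equation}\label{eq:account}
(1-\alpha)(W-U)\le\eta I .
\end{equation}

Let $W_s$ be the value of $W$ after $s$ rounds. At the start of round $s+1$ we have $\bar x_a\le p_a\le\Lambda<2^{h+1}$ for every $a$. By Lemma~\ref{lem:labels} and \eqref{eq:F}, step 2 then adds to $I$ at most
\[
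\bar x(S)\le\frac1F\sum_au_a\bar x_a\le\frac{W_s}{F}.
\]
Put $\theta=\eta/((1-\alpha)F)$. By \eqref{eq:account}, $W\le U+\theta(W_0+\dots+W_s)$ throughout round $s+1$. By induction, $W\le U(1+\theta)^{s+1}$ throughout that round. The algorithm halts during round $t+1$ with $W>\Lambda$, so
\[
t+1>\frac{(1-\alpha)F\ln(\Lambda/U)}{\eta}.
\]
Multiply by $\ln(1+\eta)/\ln\Lambda$, and use $(1-\alpha)\eta\le\ln(1+\eta)\le\alpha$ and $\ln\Lambda\ge1$. The left inequality in \eqref{eq:rho} follows.
\end{proof}

We will run Algorithm~\ref{alg:local} in two modes.
\begin{itemize}
\item In the \emph{accurate mode}, with parameter $\xi\in(0,1/4]$, we take $\alpha=\xi/4$ and $\Lambda=U^{1/\alpha}$. Since $F\ge1$,
\begin{equation}\label{eq:accurate}
(1-\xi)F\le\rho\le F,\qquad\text{with complexity }O(U\log^2U/\xi^3).
\end{equation}
This bound includes step 1.
\item In the \emph{local mode}, with parameter $V\in[1,N]$, we take $u=\mathbf 1$, $\alpha=1/4$ and $\Lambda=N+V$. Since $\ln(1+V/N)\ge V/(2N)$,
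\begin{equation}\label{eq:localmode}
\frac{VF}{4N\ln(2N)}-\frac14\le\rho\le F,\qquad\text{with complexity }O(V\log N).
\end{equation}
Here the tables are initialized once, in $O(N\log N)$ operations, and after each run only the modified entries are reset.
\end{itemize}

\section{A Bound on the Minimum Distance in Subquadratic Complexity}\label{sec:min}

Suppose that we wish to rule out nonzero codewords of weight below a target $w$. A codeword of weight about $s$ is exposed by any node $r$ in its support, because $F(\{r\},\mathbf 1)$ is at most its weight. Roughly $N/s$ random nodes suffice to meet the support. Light codewords thus require many starting nodes. On the other hand, if $\dmf\ge w$, then by \eqref{eq:localmode} a run with $V$ of order $sN/w$, up to a logarithm, already proves that $F\ge2s$. The product of the two costs is about $N^2/w$ for every $s$.

\begin{algorithm}\label{alg:min}
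For $w=N,\ N(1-\epsilon/2),\ N(1-\epsilon/2)^2,\dots$, in this order, perform the following test. Output as $L$ the first $w$ that is not rejected.
\begin{itemize}
\item \textbf{Loop over $s=1,2,4,\dots$ with $s<w$}
\begin{itemize}
\item Set $V=9sN\ln(2N)/w$.
\item Draw $\lceil4(N/s)\ln N\rceil$ variable nodes independently and uniformly.
\item For each node $r$ drawn, run Algorithm~\ref{alg:local} with $S=\{r\}$ and $u=\mathbf 1$. Use the local mode with parameter $V$ if $V\le N$, and the accurate mode with $\xi=\epsilon/2$ otherwise.
\item Reject $w$ if some run returns $\rho<\min(2s,w)$.
\end{itemize}
\end{itemize}
\end{algorithm}

A target $w\le1$ is never rejected, so the algorithm halts.

\begin{theorem}\label{thm:min}
The output of Algorithm~\ref{alg:min} always satisfies $L\ge(1-\epsilon)\dmf\ge(1-\epsilon)\df$, and the complexity is always
\[
O\Bigl(\frac{N^2\log^4N}{\epsilon^4\,L}\Bigr).
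\]
With probability at least $1-1/N$, we have $L\le\dm$.
\end{theorem}

\begin{proof}
First suppose that $w\le(1-\epsilon/2)\dmf$. A run in the local mode returns $\rho\ge9s/4-1/4\ge2s$, by \eqref{eq:localmode}. A run in the accurate mode returns $\rho\ge w$, by \eqref{eq:accurate}. Hence such a $w$ is never rejected. Now either $L=N\ge\dmf$, or the preceding target $L/(1-\epsilon/2)$ was rejected. In the latter case, $L>(1-\epsilon/2)^2\dmf\ge(1-\epsilon)\dmf$.

Next suppose that $w>\dm$, and fix a codeword of weight $\dm$. Let $s$ be the power of two with $s\le\dm<2s$. Then $s<w$. The sample for this $s$ misses the support of the codeword with probability at most $N^{-4}$. If it contains a node $r$ of the support, then
\[
\rho\le F(\{r\},\mathbf 1)\le\dm<\min(2s,w),
\]
and $w$ is rejected. At most $1+(2/\epsilon)\ln N\le N^3$ targets exceed $1$. The union bound gives $\Pr(L>\dm)\le1/N$.

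Finally, consider the cost of one test. Each of the $O(\log N)$ values of $s$ with $V\le N$ costs
\[
O\bigl((N/s)\log N\bigr)\cdot O(V\log N)=O(N^2\log^3N/w).
\]
The other values satisfy $s>w/(9\ln(2N))$. Together they call for $O(N\log^2N/w)$ runs, each of complexity $O(N\log^2N/\epsilon^3)$. The test therefore costs $O(N^2\log^4N/(\epsilon^3w))$. The sum of $1/w$ over the tested targets is at most $2/(\epsilon L)$, which completes the proof.
\end{proof}

\emph{Discussion.} Let $1\le A\le N$, and suppose that we stop with output $1$ as soon as $w<A$. The same proof gives an output of at least $(1-\epsilon)\dmf-A$, with complexity $O(N^2\log^4N/(\epsilon^4A))$. Taking $\epsilon=\delta/2$ and $A=\delta N/2$, we recover the guarantee $\df-\delta N$ of \cite{BG} with complexity $O(N\log^4N)$ for fixed $\delta$. Taking $A=\log^5N$ and a fixed $\epsilon$, we get complexity $o(N^2)$ on every code. A deterministic bound between $(1-\epsilon)\dmf$ and $\dmf$ is obtained with complexity $O(N^2\log^2N/\epsilon^3)$, by running the accurate mode from every variable node. These bounds also hold for the stopping distance, since the indicator of a stopping set lies in $\cK$.

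The comparison above is with the guarantee proved in \cite{BG}. The programs used there fix an entire local codeword, and their exact values may exceed $\dmf$. We do not claim that $L$ dominates those values.

A bounded-degree generalized LDPC code whose constituent codes have dual distance at least $3$ can be treated by listing all nonzero dual codewords of the constituent codes as parity checks. The guarantee then refers to the polytope of these checks, which can be larger than the generalized polytope of \cite{BG}. For the $(7,4)$ Hamming constituent code the two coincide, because the $70$ facets listed in \cite{BG} are the $14$ box constraints and the $56$ parity inequalities.

\section{Approximating the Fractional Distance in Nearly Quadratic Complexity}\label{sec:frac}

By Lemma~\ref{lem:basic}, $\dmf$ determines $\df$ only within a factor $3/2$. To do better we examine every far inequality, as in \cite{FWK,BG}. The negative term $x(R)$ in \eqref{eq:far} is handled by moving it into the weights $u$.

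\begin{algorithm}\label{alg:frac}
Let $\xi=\epsilon/3$ and $w_i=(1+\xi)^i$, and let $i_{\max}$ be the least index with $w_{i_{\max}}\ge N$. A target $w$ is tested as follows.
\begin{itemize}
\item \textbf{Loop over the far inequalities $(S,R,\kappa)$}
\begin{itemize}
\item Set $u_a=1+w/\kappa$ for $a\in R$, and $u_a=1$ otherwise.
\item Run Algorithm~\ref{alg:local} on $(S,u)$ in the accurate mode with parameter $\xi$.
\end{itemize}
\item Accept $w$ if $\kappa\rho>w$ in every run, and reject it otherwise.
\end{itemize}
Start with $(i,i')=(0,i_{\max})$. While $i'-i>1$, test $w_l$ for $l=\lfloor(i+i')/2\rfloor$. Set $i=l$ if it is accepted, and $i'=l$ if it is rejected. Output $w_i$.
\end{algorithm}

\begin{theorem}\label{thm:frac}
Algorithm~\ref{alg:frac} is deterministic and outputs a number between $(1-\epsilon)\df$ and $\df$. Its complexity is $O(N^2\log^3N/\epsilon^3)$.
\end{theorem}

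\begin{proof}
We first show that $w$ is accepted only if $\df>w$. Suppose that some $x\in\cB$ has $|x|\le w$, and let $(S,R,\kappa)$ be tight at $x$. Then
\[
\sum_au_ax_a=|x|+\frac w\kappa x(R)\le\frac w\kappa\bigl(\kappa+x(R)\bigr)=\frac w\kappa x(S).
\]
Hence $\kappa\rho\le\kappa F(S,u)\le w$, and $w$ is rejected.

Next we show that $w$ is rejected only if $\df\le(1+2\xi)w$. If the run for $(S,R,\kappa)$ returns $\kappa\rho\le w$, then $F(S,u)\le w/(\kappa(1-\xi))$. Take a minimizer $x$ in \eqref{eq:F}, scaled so that $x\in\cB$. It satisfies \eqref{eq:far} and $x(S)\le|S|\le3\kappa/2$. Therefore
\[
\df\le|x|\le\frac w\kappa\bigl(x(S)-x(R)\bigr)+\frac w\kappa\cdot\frac{\xi}{1-\xi}\,x(S)\le w+\frac{3\xi w}{2(1-\xi)}\le(1+2\xi)w .
\]

Since $1\le\df\le N$, the bisection maintains $w_i\le\df\le(1+2\xi)w_{i'}$. At the end,
\[
\df\le(1+2\xi)(1+\xi)w_i\le w_i/(1-3\xi)=w_i/(1-\epsilon).
\]
There are $O(\log N)$ tests, each consisting of $O(N)$ runs with $U=O(N)$. The complexity follows from \eqref{eq:accurate}.
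\end{proof}

\section{A Conditional Lower Bound on the Complexity}\label{sec:hard}

It is natural to ask whether the savings of Theorem~\ref{thm:min} extend to Theorem~\ref{thm:frac}. We show that they do not, under a conjecture of Abboud, Vassilevska Williams and Wang \cite{AVW}. In the \emph{hitting set problem}, we are given two lists $\mathcal A$ and $\mathcal A'$, each of $n$ subsets of a universe of size $c\log_2n$. We must decide whether some $a\in\mathcal A$ meets every $b\in\mathcal A'$. The conjecture states that there is no $\zeta>0$ such that, for every $c\ge1$, this problem can be solved in time $O(n^{2-\zeta})$.

\begin{theorem}\label{thm:hard}
Let $0<\zeta<1$. Suppose that for every fixed $\Delta$ and $\epsilon$, a number between $(1-\epsilon)\df$ and $\df$ can be computed in time $O(N^{2-\zeta})$ for all codes satisfying the assumptions of Section~\ref{sec:cone}. Then, for every $c$, the hitting set problem can be solved in time $O(n^{2-\zeta/2})$.
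\end{theorem}

The remainder of this section proves the theorem. Fix $c$, and put
\[
\gamma=\zeta/100,\qquad k=\lceil c/\gamma\rceil,\qquad m=2(k+1),\qquad q=2^{\lceil1/\gamma\rceil+1}.
\]
Implied constants in this section depend on $c$ and $\zeta$. We may assume that every $b\in\mathcal A'$ is nonempty.

\subsection{Codes defined by rules}

Consider a finite set of nodes, some of which are called \emph{sources}. A \emph{rule} $v\to T$ consists of a node $v$ and a nonempty set $T$ of non-source nodes with $v\notin T$. A system of rules defines a Tanner graph. Each source is represented by one variable node, and every other node by two. For each rule $v\to T$ and each representative of $v$, we create a check on that representative and all representatives of the nodes of $T$. These checks have degree at least $3$, and there are no parallel edges.

If $x\in\cK$, let $y_v$ be the average of $x$ over the representatives of $v$. By \eqref{eq:cone},
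\begin{equation}\label{eq:rule}
y_v\le2y(T)\qquad\text{for every rule }v\to T .
\end{equation}
Conversely, suppose that $y\ge0$ satisfies \eqref{eq:rule}, and give each representative the value of its node. The resulting $x$ lies in $\cK$. Indeed, in the check for $v\to T$, the inequality for the representative of $v$ is \eqref{eq:rule}, and each other variable is matched by its twin.

\subsection{Encoding the two lists}

Split the universe into $k$ blocks of size at most $\gamma\log_2n+1$. A \emph{terminal} is a pair consisting of a block and a subset of that block. The set $\Sigma$ of terminals has size $O(n^\gamma)$. For $a\in\mathcal A$, let $\sigma_1(a),\dots,\sigma_k(a)$ be the terminals given by the intersections of $a$ with the blocks. For $b\in\mathcal A'$, let $T_b$ be the set of terminals whose subset meets $b$.

Take nodes $a,a',a''$ for each $a\in\mathcal A$, a node $b$ for each $b\in\mathcal A'$, a node $o$, and the terminals. Impose, for all $a$, $b$ and $1\le i\le k$, the rules
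\[
a\to\{a'\},\quad a'\to\{a''\},\quad a''\to\{\sigma_i(a)\},\quad a\to\{o\},\quad o\to\{b\},\quad b\to T_b .
\]
The nodes lie in layers $0$ to $3$, and each rule leads from one layer to the next. Call a vector $Y\ge0$ \emph{consistent} if $Y_v\le Y(T)$ for every rule $v\to T$. The system has three properties.
\begin{itemize}
\item[(P1)] If $Y$ is consistent, then $Y_v\le Y(\Sigma)$ for every node $v$.
\item[(P2)] If $a$ misses some $b$, and $Y$ is consistent with $Y_a\ge1$, then $Y(\Sigma)\ge k+1$.
\item[(P3)] If $a$ meets every $b$, there is a consistent $0/1$ vector $Y$ with $Y_a=1$ and $Y(\Sigma)=k$.
\end{itemize}
Property (P1) follows by tracing the rules forward. In (P2), we have $Y_{\sigma_i(a)}\ge1$ for all $i$ and $Y(T_b)\ge1$, and $T_b$ contains none of the $\sigma_i(a)$. For (P3), put ones on $a,a',a'',o$, on all nodes $b$, and on the $\sigma_i(a)$.

We now make the degrees bounded. Let $\ell\ge1$ be the least integer such that $q^\ell$ bounds every $|T|$ and the number of rules involving any one node. These numbers are $O(n)$, so $2^\ell=O(n^\gamma)$. Below, every tree has all its leaves at depth $\ell$ and at most $q$ children per node. We replace the rules by three kinds of trees.
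\begin{enumerate}
\item Each non-terminal node $v$ becomes the root of a tree with one leaf for each rule $v\to T$. Every edge gives a rule $\text{parent}\to\{\text{child}\}$.
\item The leaf for $v\to T$ becomes the root of a tree with one leaf for each member of $T$. Every internal node has the single rule $\text{parent}\to\{\text{all its children}\}$.
\item For each node $v$, the leaves that stand for $v$ in trees of the second kind, if any, become the leaves of a tree with root $v$. Every edge gives a rule $\text{child}\to\{\text{parent}\}$.
\end{enumerate}
We call the result the \emph{core}. It has $O(n^{1+\gamma}\log n)$ nodes, arranged in layers $0$ to $H=9\ell$. Each rule still leads from one layer to the next, and the terminals form layer $H$.

A consistent vector on the core satisfies the original rules, so (P2) persists. Its value at a new node is at most $Y(T)$ for some original rule $v\to T$. Such a $T$ is a single node or a set of terminals, so (P1) persists. To extend the vector in (P3), copy $Y_v$ throughout the first tree of $v$. In each tree of the second kind whose root has value $1$, put ones along a path to a member of $T$ with value $1$, and use zeros elsewhere. In trees of the third kind, give each new internal node the maximum of its children. Thus (P3) persists as well.

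\subsection{Completing the code}

For each $a\in\mathcal A$, add a source $s_a$ and $m$ \emph{intermediate} nodes. Add one rule from $s_a$ to the set of these $m$ nodes, and a rule from each of them to $\{a\}$. Let $n_0$ be the number of variable nodes that represent the system built so far.

Let $g$ be the least integer with $(q/2)^g\ge m2^{H+2}n_0$. For each terminal $\sigma$, take a separate copy of the de Bruijn digraph on the $q^g$ words of length $g$ over $q$ letters, with loops deleted. Identify $\sigma$ with the all-zero word, and add a rule $v\to\{v'\}$ for each arc $(v,v')$. In this digraph the in-degrees and out-degrees are at most $q$, and every node reaches every other within $g$ steps. Since $q\ge4$, the sum $\Gamma=\sum_v2^{-\mathrm{dist}(\sigma,v)}$ over one copy satisfies
\[
(q/2)^g\le\Gamma\le2(q/2)^g .
\]
Put $\Omega=\Gamma/(m2^{H+1})$. Then
\begin{equation}\label{eq:omega}
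\Omega\ge2n_0,\qquad (k+1)\Omega\le\tfrac12(q/2)^g .
\end{equation}

The resulting code has degrees $O(q+m)$, independently of $n$. We have $(q/2)^g=O(n^{1+10\gamma}\log n)$ and $q^g\le((q/2)^g)^{1+\gamma}$. Hence
\[
N\le n_0+2|\Sigma|q^g=O(n^{1+23\gamma}),
\]
and the graph can be written down in time $O(n^{1+23\gamma})$.

\begin{lemma}\label{lem:gap}
If some $a$ meets every $b$, then $\df\le(k+\frac12)\Omega$. Otherwise, $\df\ge(k+1)\Omega$.
\end{lemma}

\begin{proof}
For a core node $v$ in layer $t$, write $Y_v=4m2^ty_v$. On the core, \eqref{eq:rule} says exactly that $Y$ is consistent.

Suppose that $a$ meets every $b$. Define $y$ on the core by (P3). Set $y_{s_a}=1$, give the intermediate nodes of $a$ the value $1/(2m)$, and give the other sources and intermediate nodes the value $0$. In the digraph of $\sigma$, put $y_v=2^{-\mathrm{dist}(\sigma,v)}y_\sigma$. Then \eqref{eq:rule} holds, and we obtain $x\in\cK$ with largest entry $1$. The digraph of $\sigma$ contributes $2\Gamma y_\sigma=\Omega Y_\sigma$ to $|x|$. The remaining variables contribute at most $n_0\le\Omega/2$. Thus $\df\le\dmf\le(k+\frac12)\Omega$.

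Now suppose that every $a$ misses some $b$. Let $x\in\cB$, and let $y$ be the vector of averages. By \eqref{eq:rule}, $y_{v'}\ge2^{-\mathrm{dist}(v,v')}y_v$ within each digraph. In particular,
\begin{equation}\label{eq:weight}
|x|\ge\Omega\,Y(\Sigma).
\end{equation}
Some far inequality is tight at $x$. Hence either some entry of $x$ equals $1$, or $x(S)\ge|S|-1$ for a set $S$ of at least three variables in one check. In the latter case, two of these variables are at least $1/2$. A check contains at most one source. Therefore, either some source has $y_{s_a}=1$, or some non-source node has $y_v\ge1/4$. There are four cases.
\begin{itemize}
\item If $y_{s_a}=1$, some intermediate node of $a$ has value at least $1/(2m)$. Then $Y_a\ge1$, and $Y(\Sigma)\ge k+1$ by (P2).
\item If $v$ is an intermediate node of $a$, then $y_a\ge1/8$. Thus $Y_a\ge k+1$, and $Y(\Sigma)\ge k+1$ by (P1).
\item If $v$ is in the core, then $Y_v\ge m$, and again $Y(\Sigma)\ge k+1$ by (P1).
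\item If $v$ is in one of the digraphs, all $q^g$ nodes of that digraph have value at least $2^{-g}/4$. Hence $|x|\ge\frac12(q/2)^g$.
\end{itemize}
By \eqref{eq:weight} and \eqref{eq:omega}, $|x|\ge(k+1)\Omega$ in every case. Lemma~\ref{lem:basic}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply the assumed algorithm to this code with $\epsilon=1/(4(k+1))$. By Lemma~\ref{lem:gap}, its output is at most $(k+\frac12)\Omega$ if a hitting set exists, and at least $(k+\frac34)\Omega$ otherwise. The total time is $O(n^{(1+23\gamma)(2-\zeta)})$, which is $O(n^{2-\zeta/2})$.
\end{proof}

\emph{Discussion.} The same four cases show that $\df\ge k\Omega\ge n$ for every code produced by the reduction. Algorithm~\ref{alg:min} therefore handles these codes with complexity $N^{1+O(\gamma)}$. Under the conjecture, finding a bound on $\dm$ that is essentially as good as $\df$ can thus be much easier than approximating $\df$. Note that $\Delta$ and $\epsilon$ in the reduction depend on $c$ and $\zeta$, and that the rate of the code is not controlled.

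\section{Results for Gallager's Ensembles}\label{sec:gallager}

Theorem~\ref{thm:min} is truly subquadratic whenever $\df$ grows as a power of $N$. We now identify this power for Gallager's $(d_v,d_c)$-regular ensemble, which was used in the experiments of \cite{BG}. Its Tanner graph consists of $d_v$ independent layers. In each layer, the $N$ variable nodes are matched uniformly at random to the $N$ sockets of $N/d_c$ check nodes. Recall $B$ and $\beta$ from \eqref{eq:beta}. The first-moment bound used below is a familiar tool for random regular graphs; see, for example, \cite{Bor}.

\begin{proposition}\label{prop:gallager}
Fix $d_v,d_c\ge3$ and $0<\gamma<1$. With probability tending to $1$ as $N\to\infty$,
\[
N^{\beta-\gamma}\le\df\le\dmf=O(N^\beta).
\]
\end{proposition}

\begin{proof}
The upper bound is Lemma~\ref{lem:basic}(c). For the lower bound, let $M_\tau(r,i)$ count the non-backtracking walks of length $2\tau$ between the variable nodes $r$ and $i$. A walk ending at a variable node can be continued through at least $d_v-1$ checks. Applying \eqref{eq:cone} to each of them, we get by induction
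\begin{equation}\label{eq:walks}
(d_v-1)^\tau x_r\le\sum_iM_\tau(r,i)\,x_i\qquad\forall x\in\cK .
\end{equation}
It remains to bound $M_\tau$.

An \emph{ear} of a connected subgraph $G'$ is a non-backtracking walk that starts in $G'$, uses only edges outside $G'$, and stops as soon as it reaches $G'$ or repeats a node. Adding an ear to $G'$ creates exactly one independent cycle. Call a pair $(r,i)$ \emph{$(\tau,\nu)$-rich} if, starting from a path of length at most $2\tau$ from $r$ to $i$, one can successively add $\nu$ ears of length at most $2\tau$. A non-backtracking walk between two nodes of $G'$ either lies in $G'$ or contains an ear. Hence, if $(r,i)$ is not rich, all non-backtracking walks of length at most $2\tau$ from $r$ to $i$ lie in a subgraph formed from one path and fewer than $\nu$ such ears.

Let $\nu$ be fixed and $\tau=O(\log N)$. We reveal the path and the ears one edge at a time. The path is specified by $r$ and by its choices of outgoing sockets, in $O(NB^\tau)$ ways. Each ear is specified by one of the $O(\log N)$ nodes already seen and by its choices of sockets, in $O(B^\tau\log N)$ ways. The last edge of an ear has not been revealed before, and it must lead to a node already seen. This has conditional probability $O(\log N/N)$. So a rich pair exists with probability at most
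\[
O(NB^\tau)\cdot O\bigl(B^\tau\log^2N/N\bigr)^\nu .
\]
This tends to zero for $\tau_1=\lfloor(1-\gamma)\log_BN\rfloor$ with $\nu=\lceil2/\gamma\rceil$. It also tends to zero for $\tau_2=\lfloor\frac14\log_BN\rfloor$ with $\nu=2$. Assume that neither kind of rich pair exists.

In a connected graph with at most one cycle, at most two non-backtracking walks of a given length join two given nodes, one for each direction around the cycle. Thus $M_\tau(r,i)\le2$ for all $r,i$ and all $\tau\le\tau_2$. Next, for given $r$ and $i$, the walks counted by $M_{\tau_1}(r,i)$ visit only $O(\log N)$ nodes altogether. For large $N$, cut them into five pieces of fixed even lengths, each at most $2\tau_2$. There are $O(\log^4N)$ choices for the four cut points and at most two choices for each piece. Hence $M_{\tau_1}(r,i)=O(\log^4N)$.

By \eqref{eq:walks}, $\dmf$ is at least a positive constant times $N^{\beta(1-\gamma)}/\log^4N$. Since $\beta<1$ and $\df\ge\frac23\dmf$, the claim follows.
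\end{proof}

Consequently, for fixed $\epsilon$ and almost all codes of the ensemble, Algorithm~\ref{alg:min} outputs a bound $L\ge N^{\beta-o(1)}$ with complexity $N^{2-\beta+o(1)}$. For $(3,4)$-regular codes, $\beta=0.386\ldots$ and the complexity is $O(N^{1.62})$. For $(3,6)$-regular codes, $\beta=0.301\ldots$ and it is $O(N^{1.70})$.

\section{Conclusion}\label{sec:concl}

We gave two algorithms whose error is relative to the fractional distance. The first bounds the minimum distance of a given LDPC code with complexity $N^2/L$, up to logarithmic factors, where $L$ is the bound obtained. The second approximates the fractional distance with nearly quadratic complexity, and its exponent is optimal under the Hitting Set Conjecture.

Several questions remain open. We do not know whether the guarantee of Theorem~\ref{thm:min} can be achieved in truly subquadratic complexity deterministically, or on codes whose fractional distance is $N^{o(1)}$. Theorem~\ref{thm:hard} does not rule out a faster approximation of $\df$ for one fixed degree bound and one fixed $\epsilon$. Finally, Algorithm~\ref{alg:local} relies on the cone being closed under maxima, so it does not cover the polytopes of arbitrary generalized LDPC codes.

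\end{document}
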